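\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{An elementary calculation of densities and minimal gaps of visible points in planar quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
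\noindent Hammarhjelm determined the density of visible points, and the limiting minimal gap between their directions, for families of quasicrystals containing the Ammann--Beenker point set and vertex sets of Penrose tilings. We give short proofs of these formulas. The minimal gap, previously obtained through Ratner's theorems, is found by sliding a short vector along a line. Beyond basic arithmetic, the proofs use only the density formula for cut-and-project sets.
\end{abstract}

\section{Introduction}

A point $x$ of a locally finite set $\cP\subset\R^2=\C$ is \textit{visible} if $tx\notin\cP$ for $0<t<1$. Thus the set $\widehat{\cP}$ of visible points contains exactly one point of each open ray from the origin that meets $\cP$. We write $\theta(\cP)$ for the \textit{density}
\[\theta(\cP)=\lim_{T\to\infty}\frac{\#(\cP\cap TD)}{\vol(TD)},\]
provided that the limit exists and is the same for all Jordan measurable $D$ of positive area. Jordan measurable sets are understood to be bounded.

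Let $B_T$ be the open disc of radius $T$ about the origin. The directions of the $\widehat N(T)$ points of $\widehat{\cP}\cap B_T$ cut the unit circle into $\widehat N(T)$ arcs, and an arc of length $\varphi$ defines the \textit{normalised gap} $\widehat N(T)\varphi/(2\pi)$. Denote the least normalised gap by $\widehat\delta_T$, and the proportion of normalised gaps of size at least $s$ by $F_T(s)$. When $F_T$ converges to a non-increasing function $F$ at the continuity points of $F$, the \textit{minimal gap} is
\[m_{\widehat{\cP}}=\sup\{s\geq0\mid F(s)=1\}.\]

In \cite{BCZ}, Boca, Cobeli and Zaharescu found $F$ for $\cP=\Z^2$, where the minimal gap is $3/\pi^2$. In \cite{BGHJ}, Baake, G\"otze, Huck and Jakobi observed numerically that several quasicrystals also have a positive minimal gap. In \cite[Theorem 1, Corollary 3]{MS15}, Marklof and Str\"ombergsson showed that $\theta(\widehat{\cP})$ and $F$ exist for all regular planar cut-and-project sets. They described $F$ by a measure on a homogeneous space, using Ratner's classification of measures invariant under unipotent flows.

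In \cite{H}, Hammarhjelm calculated $\theta(\widehat{\cP})$ for three families, called $\cA$-, $\cT$- and $\cP$-sets; the Ammann--Beenker case had been treated by Sing \cite{Sing}. He then used the description of $F$ from \cite{MS15}, and the homogeneous spaces identified in \cite{MS14}, to calculate $m_{\widehat{\cP}}$ for $\cA$- and $\cP$-sets and to show that $\widehat\delta_T\to m_{\widehat{\cP}}$. For convex, centrally symmetric windows, Gringlaz, Kumar and Weiss \cite{GKW} added error terms to the density formula, and Shamir \cite{Sh} extended it to all real quadratic fields. Large gaps were studied by Hammarhjelm, Str\"ombergsson and Yu \cite{HSY}. We know of no second proof of the formulas for the minimal gap.

In this paper we prove the density and gap formulas without homogeneous dynamics. Our statements correspond to those of \cite{H} as follows. (All references to \cite{H} are to the arXiv version.)
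\begin{center}
\begin{tabular}{lll}
\hline
 & Density of visible points & Minimal gap\\
\hline
$\cA$-sets & Theorem \ref{thmDensA}; \cite[Theorems 4.9, 4.12]{H} & Theorem \ref{thmGapA}; \cite[Theorem 5.5]{H}\\
$\cT$-sets & Theorem \ref{thmDensT}; \cite[Theorem 4.15]{H} & Theorem \ref{thmGapA}\\
$\cP$-sets & Theorem \ref{thmDensP}; \cite[Theorem 4.20]{H} & Theorem \ref{thmGapP}; \cite[Theorem 5.6]{H}\\
\hline
\end{tabular}
\end{center}
In each case our hypotheses are the same as in \cite{H} or weaker. For $\cT$-sets, the formula in \cite{H} fails for some of the windows allowed there, and Theorem \ref{thmDensT} corrects it. We do not reprove the existence of $F$. It serves only to give meaning to the symbol $m_{\widehat{\cP}}$, since we work directly with $F_T$.

The main new step is Proposition \ref{propSlide}. A lower bound for the gaps follows from a lower bound for the areas of triangles $0,x,y$ with $x,y\in\cP$, and nearly minimal gaps come from nearly isosceles triangles of least area; see \cite[Section 12]{MS15} and \cite[Section 5]{H}. The difficulty is to show that such triangles account for a \textit{positive proportion} of all gaps. We do this by choosing the short side $z=y-x$ first. Prescribing the area then confines $x$ to a line, along which a suitable point is easy to find.

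For the densities we use M\"obius inversion, as is done in \cite{H,GKW,Sh}. Here the simplifications are a packing argument, which replaces the lattice point estimates in \cite[Lemmas 4.5, 4.6]{H}, and Lemma \ref{lemRay}, which replaces the case analysis for $\cP$-sets in \cite[Proposition 4.17, Lemma 4.19]{H}.

Section \ref{secZ2} introduces the method in the case of $\Z^2$. The three families are defined in Section \ref{secSets}. Their densities of visible points are found in Section \ref{secDens}, and their minimal gaps in Section \ref{secGap}.

\section{The minimal gap of $\Z^2$}
\label{secZ2}

Let $\Delta(x,y)=\frac12\mathrm{Im}(\overline{x}y)$ be the signed area of the triangle with vertices $0,x,y$. The following criterion will be applied to all our point sets.

\begin{lem}
\label{lemCriterion}
Let $\cP\subset\C$ be a locally finite set for which $\theta(\widehat{\cP})$ exists, and let $A>0$. Assume the following.
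\begin{itemize}
\item[\emph{(a)}] If $x,y\in\cP$ and $\Delta(x,y)>0$, then $\Delta(x,y)\geq A$.
\item[\emph{(b)}] For each $0<\eta<\frac13$ there is $c>0$ such that, for all large $T$, at least $cT^2$ pairs $(x,y)\in\cP^2$ satisfy $\Delta(x,y)=A$ and
\begin{equation}
\label{eqnThin}
(1-2\eta)T<|x|,|y|<T,\qquad |x-y|<\eta T.
\end{equation}
\end{itemize}
Then $\widehat\delta_T\to A\theta(\widehat{\cP})$, and $\limsup_{T\to\infty}F_T(s)<1$ for every $s>A\theta(\widehat{\cP})$. In particular, $m_{\widehat{\cP}}=A\theta(\widehat{\cP})$ whenever $F$ exists.
\end{lem}

\begin{proof}
The angle $\varphi$ between linearly independent $x,y\in\cP\cap B_T$ satisfies
\[\varphi\geq\sin\varphi=\frac{2|\Delta(x,y)|}{|x||y|}>\frac{2A}{T^2}.\]
Hence, for large $T$, each of the $\widehat N(T)$ arcs is longer than $2A/T^2$.

Given $1<r<2$, choose $\eta$ with $(1-2\eta)^{-2}<r$ and consider a pair from (b). Both points are visible, since otherwise there would be a triangle of smaller positive area. By \eqref{eqnThin} the angle between them is acute, with sine less than $(1-2\eta)^{-2}2A/T^2$. For large $T$ the angle is therefore less than $2rA/T^2$, which leaves no room for two arcs. So $y$ is the anticlockwise successor of $x$ in $\widehat{\cP}\cap B_T$, and at least $cT^2$ arcs are shorter than $2rA/T^2$.

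Since $\widehat N(T)/T^2\to\pi\theta(\widehat{\cP})$, the normalised value of the length $2A/T^2$ tends to $A\theta(\widehat{\cP})$, and $cT^2$ arcs form a proportion bounded away from zero. As $r>1$ can be taken arbitrarily close to $1$, the lemma follows.
\end{proof}

For $\cP=\Z^2$, condition (a) holds with $A=\frac12$. To check (b), take any primitive $z\in\Z^2$ with $|z|<\eta T/2$; there are at least $cT^2$ choices. The solutions $x\in\Z^2$ of $\Delta(x,z)=\frac12$ form a progression with step $z$, on a line at distance $1/|z|\leq1$ from the origin. Choose a solution $x$ within distance $|z|$ of a point where this line meets the circle of radius $(1-\eta)T$, and put $y=x+z$. Then $\Delta(x,y)=\frac12$ and \eqref{eqnThin} holds. Since $\theta(\widehat{\Z^2})=6/\pi^2$, we recover the minimal gap $3/\pi^2$.

\section{The families of point sets}
\label{secSets}

\subsection{Cyclotomic cut-and-project sets}

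Let $\zeta=e^{2\pi i/n}$, where $n=8$ or $n=5$. Let $x\mapsto x^*$ be the automorphism of $\Q(\zeta)$ specified in the table below, in which $\tau=\frac{1+\sqrt5}2$. Put $K=\Q(\zeta)\cap\R$, let $\cO$ be its ring of integers, and let $R=\Z[\zeta]=\cO\oplus\cO\zeta$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
n&\zeta^*&\cO&\lambda&\beta=\frac12\mathrm{Im}\,\zeta&\beta'=\frac12\mathrm{Im}\,\zeta^*&\nu\\
\hline
8&\zeta^3&\Z[\sqrt2]&1+\sqrt2&\frac1{2\sqrt2}&\frac1{2\sqrt2}&4\\
5&\zeta^2&\Z[\tau]&\tau&\frac{\sqrt{\tau+2}}4&\frac{\sqrt{\tau+2}}{4\tau}&\frac{5\sqrt5}4
\end{array}
\]
The ring $\cO$ is a principal ideal domain with units $\pm\lambda^j$, $j\in\Z$, and $\lambda^*=-1/\lambda$. We write $N(a)=|aa^*|$ for $a\in\cO$, and $\zeta_K$ for the Dedekind zeta function. The set $\{(a,a^*)\mid a\in\cO\}$ is a lattice in $\R^2$, and $\{(x,x^*)\mid x\in R\}$ is a lattice in $\C^2$ of covolume $\nu=4\beta\beta'\,\mathrm{disc}(K)$. As $|x|^2|x^*|^2$ is the norm of $x$ from $\Q(\zeta)$ to $\Q$,
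\begin{equation}
\label{eqnNorm}
|x||x^*|\geq1\qquad\text{for }x\in R\setminus\{0\}.
\end{equation}

For $x=x_1+x_2\zeta$ and $y=y_1+y_2\zeta$ with $x_i,y_i\in\cO$, put $[x,y]=x_1y_2-x_2y_1\in\cO$. Then
\begin{equation}
\label{eqnArea}
\Delta(x,y)=\beta[x,y],\qquad\Delta(x^*,y^*)=\beta'[x,y]^*.
\end{equation}
Call $x$ \textit{primitive} if no prime of $\cO$ divides it, or equivalently if $[\,\cdot\,,x]$ maps $R$ onto $\cO$. Every non-zero element of $R$ has the form $ap$ with $a\in\cO$ and $p$ primitive. If $p$ is primitive, then $R\cap\R p=\cO p$, since $[y,p]=1$ and $tp\in R$ give $t=[y,tp]\in\cO$. Thus the primitive points on the ray through $p$ are $\lambda^jp$, $j\in\Z$.

For $X\subset R$ and bounded $\cW\subset\C$, define the locally finite set
\[\Lambda(X,\cW)=\{x\in X\mid x^*\in\cW\}.\]
If $q\in\cO\setminus\{0\}$, then $(qR)^*$ is dense in $\C$, and $R$ consists of $N(q)^2$ cosets of $qR$, which we call \textit{classes modulo $q$}. The standard density formula for cut-and-project sets, \cite[Theorem 1]{Sch} or \cite[Proposition 3.2]{MS14}, therefore reads as follows.

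\begin{prop}
\label{propWeyl}
If $X$ is a class modulo $q$ and $\cW$ is Jordan measurable, then $\Lambda(X,\cW)$ has density $\vol(\cW)/(\nu N(q)^2)$.
\end{prop}

\subsection{$\cA$-sets and $\cT$-sets}

The set $\Lambda(R,\cW)$ is denoted by $\cA_\cW$ when $n=8$ and by $\cT_\cW$ when $n=5$. The Ammann--Beenker point set is $\cA_\cW$ for the open regular octagon $\cW$ with centre $0$, side length $1$ and two horizontal sides \cite[Example 7.8]{BG}. Below, \textit{star-shaped} means that $t\cW\subset\cW$ for $0\leq t\leq1$.

\subsection{$\cP$-sets}

Let $n=5$, and let $\kappa:R\to\Z/5\Z$ be the ring homomorphism with $\kappa(\zeta)=1$. From $\tau=1+\zeta+\zeta^4$ we get $\kappa(\tau)=3$ and $\kappa(\sqrt5)=0$. So each fibre $X_k=\kappa^{-1}(k)$ consists of $5$ of the $25$ classes modulo $\sqrt5$. Let $\cV$ be the open pentagon with vertices $1,\zeta,\ldots,\zeta^4$. For $\epsilon\in\C$, put
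\[\cW_1=\cV+\epsilon,\quad\cW_2=-\tau\cV+\epsilon,\quad\cW_3=\tau\cV+\epsilon,\quad\cW_4=-\cV+\epsilon\]
and $\cP_\epsilon=\bigcup_{k=1}^4\Lambda(X_k,\cW_k)$. For $\epsilon$ outside a countable union of lines, $\cP_\epsilon$ is the vertex set of a rhombic Penrose tiling \cite{dB}.

As in \cite{H}, we assume $|\epsilon|<0.1$. Since $\cV$ has inradius $\tau/2$ and circumradius $1$,
\begin{equation}
\label{eqnDiscs}
B_{0.7}\subset\cW_j\subset B_{1.1}\subset\cW_k\subset B_{1.72}\qquad\text{for }j\in\{1,4\},\ k\in\{2,3\}.
\end{equation}

\section{Densities of visible points}
\label{secDens}

We begin with three results common to all the families. The first is the only place where a limit and an infinite sum are interchanged.

\begin{prop}
\label{propSieve}
Let $X$ be a union of classes modulo $q$ and let $\cW$ be Jordan measurable. The points of $\Lambda=\Lambda(X,\cW)$ which are divisible by no prime $\varpi\nmid q$ of $\cO$ have density
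\[\theta(\Lambda)\prod_{\varpi\nmid q}\bigl(1-N(\varpi)^{-2}\bigr),\]
where primes are taken up to units. In particular, the primitive points of $\Lambda(R,\cW)$ have density $\vol(\cW)/(\nu\zeta_K(2))$.
\end{prop}

\begin{proof}
By M\"obius inversion, the number of these points in $TD$ is
\[\sum_{(a)}\mu(a)\,\#\bigl((\Lambda\cap aR\cap TD)\setminus\{0\}\bigr),\]
where $(a)$ runs over the non-zero ideals of $\cO$ coprime to $q$. Each class modulo $q$ meets $aR$ in one class modulo $aq$, so $\Lambda\cap aR$ has density $\theta(\Lambda)/N(a)^2$ by Proposition \ref{propWeyl}. Since $\sum N(a)^{-2}<\infty$, dominated convergence gives the result once we show that the terms are $O(T^2/N(a)^2)$, uniformly in $a$ and $T$.

Choose $\rho$ with $D\cup\cW\subset B_\rho$. By \eqref{eqnNorm}, applied to $(x-y)/a$, distinct points $x,y\in\Lambda(aR,B_\rho)$ are at distance at least $d=N(a)/(2\rho)$. One of these points is $0$, so the term vanishes unless $d<\rho T$. In that case the open discs of radius $d/2$ about the points counted are disjoint and lie in $B_{3\rho T/2}$. Hence there are at most $(3\rho T/d)^2=36\rho^4T^2/N(a)^2$ of them.
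\end{proof}

\begin{lem}
\label{lemAssociate}
Every non-zero non-unit $a\in\cO$ has an associate $b$ with $b>1$ and $b^*>1$, unless $n=8$ and $a$ is an associate of $\sqrt2$. If $n=5$, then $N(a)\geq4$.
\end{lem}

\begin{proof}
Multiplying by one of $\pm1,\pm\lambda$ and then by a power of $\lambda^2$, we find an associate $b$ with $b^*>0$ and $1<b<\lambda^2$. If $N(a)>\lambda^2$, then $b^*=N(a)/b>1$. For $n=5$ the primes $2,3$ are inert, so $N(a)\geq4>\lambda^2$. For $n=8$ the primes $3,5$ are inert and $\lambda^2<6$, so only the associates of $\sqrt2$ and of $2$ remain. For the latter, take $b=2$.
\end{proof}

If $\cW$ is star-shaped and such a $b$ divides $x\in\Lambda(R,\cW)$, then $x/b\in\Lambda(R,\cW)$, so $x$ is invisible. Hence, for star-shaped $\cW$, every visible point of $\cT_\cW$ is primitive, and every visible point of $\cA_\cW$ is either primitive or $\sqrt2$ times a primitive point.

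The next lemma extends a description that is known for $\cA$- and $\cT$-sets with nearly symmetric windows; see \cite[p.~427]{BG}, \cite[Proposition 4.8]{H} and \cite[Lemma 5.6]{GKW}. The point is to pass from $\cP$ to $\cP\cup\lambda\cP$.

\begin{lem}
\label{lemRay}
Let $\cP\subset R$ be locally finite. Suppose that $\lambda^2\cP\subset\cP$ and that all visible points of $\cP$ are primitive. If the set $\cQ$ of primitive points of $\cP\cup\lambda\cP$ has a density, then $\theta(\widehat{\cP})=(1-\lambda^{-2})\theta(\cQ)$.
\end{lem}

\begin{proof}
A ray that misses $\cP$ also misses $\cQ$. The ray through a visible point $p$ meets $\cQ$ exactly in $p,\lambda p,\lambda^2p,\ldots$. Thus $\cQ$ is the disjoint union of $\widehat{\cP}$ and $\lambda\cQ$, and $\theta(\lambda\cQ)=\lambda^{-2}\theta(\cQ)$.
\end{proof}

\subsection{$\theta(\widehat{\cA_\cW})$ for star-shaped $\cW$}

Let $n=8$. We sort the visible points by the greatest common divisor of their coordinates, as Shamir \cite{Sh} does for symmetric windows.

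\begin{thm}
\label{thmDensA}
Let $\cW$ be Jordan measurable and star-shaped, and put
\[\cW'=\cW\setminus\Bigl(\bigl(-\tfrac1\lambda\cW\bigr)\cup\tfrac1{\sqrt2\lambda}\cW\Bigr),\qquad
\cW''=\cW\setminus\Bigl(\bigl(-\sqrt2\cW\bigr)\cup\tfrac{\sqrt2}\lambda\cW\Bigr).\]
Then
\[\theta(\widehat{\cA_\cW})=\frac{\vol(\cW')+\frac14\vol(\cW'')}{4\zeta_K(2)}.\]
If moreover $-\cW\subset\sqrt2\cW$, then $\theta(\widehat{\cA_\cW})=2\theta(\cA_\cW)/(\lambda\zeta_K(2))$.
\end{thm}

\begin{proof}
Let $x\in\cA_\cW$ be primitive. If $x$ is invisible, the visible point on its ray is $tx$ with $t=\lambda^{-j}$ or $t=\sqrt2\lambda^{-j}$, $j\geq1$. So $x$ is invisible if and only if $t^*x^*\in\cW$ for one of these $t$. As $\cW$ is star-shaped, it is enough to test the negative and the positive value of $t^*$ nearest to $0$. These are $-\lambda$ and $\sqrt2\lambda$, so $x$ is visible if and only if $x^*\in\cW'$.

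If $x\in\cA_\cW$ is $\sqrt2$ times a primitive point, the candidates are instead $t=\lambda^{-j}$ and $t=\lambda^{1-j}/\sqrt2$, $j\geq1$. The values of $t^*$ to be tested are $-1/\sqrt2$ and $\lambda/\sqrt2$, so $x$ is visible if and only if $x^*\in\cW''$.

Thus $\widehat{\cA_\cW}$ consists of the primitive points of $\Lambda(R,\cW')$, together with $\sqrt2$ times the primitive points of $\Lambda(R,-\cW''/\sqrt2)$. Proposition \ref{propSieve} gives the first formula. If $-\cW\subset\sqrt2\cW$, then $\cW''=\emptyset$ and $\frac1{\sqrt2\lambda}\cW\subset-\frac1\lambda\cW\subset\cW$. Hence $\vol(\cW')=(1-\lambda^{-2})\vol(\cW)=\frac2\lambda\vol(\cW)$, which gives the second.
\end{proof}

The Ammann--Beenker octagon has area $2\lambda$, so we obtain Sing's value $1/\zeta_K(2)$.

\begin{rem}
In \cite[Theorem 4.12]{H}, the density in Theorem \ref{thmDensA} is written as an alternating sum. That form also follows from Proposition \ref{propSieve}. It involves a finite set $S$ of primes and a finite set $M\subset K_{>1}$ of products of units and powers of these primes. They are chosen so that $\widehat{\cA_\cW}$ consists of the points of $\cA_\cW\setminus\bigcup_{c\in M}c\cA_\cW$ with no prime divisor outside $S$. For $I\subset M$, let $\Pi_I$ be a least common multiple of the numerators of the elements of $I$, and let $\cW_I=\cW\cap\bigcap_{c\in I}c^*\cW$. Then $\cA_\cW\cap\bigcap_{c\in I}c\cA_\cW=\Lambda(\Pi_IR,\cW_I)$. Inclusion-exclusion over $M$ and Proposition \ref{propSieve} with $q=\Pi_M\prod_{\varpi\in S}\varpi$ give the sum in question,
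\[\theta(\widehat{\cA_\cW})=\prod_{\varpi\notin S}\bigl(1-N(\varpi)^{-2}\bigr)\sum_{I\subset M}\frac{(-1)^{\#I}\vol(\cW_I)}{4N(\Pi_I)^2}.\]

For the octagon translated by $\epsilon=457-323\sqrt2$, a sum of this kind with $256$ terms is evaluated numerically in \cite{H}, with the result $3\zeta_K(2)\theta(\widehat{\cA_\cW})=3.00057\ldots$. In this example $\cW''$ is a trapezium of area $h(1+h)$, where $h=\lambda\epsilon-\frac12$, and $\vol(\cW')=4-\vol(\cW'')/(2\lambda^2)$. Theorem \ref{thmDensA} gives the exact value $3+\frac34(\sqrt2-\frac54)h(1+h)=3.00057\ldots$.
\end{rem}

\subsection{$\theta(\widehat{\cT_\cW})$ for star-shaped $\cW$}

For the rest of this section $n=5$, so that $1-\lambda^{-2}=1/\tau$.

\begin{thm}
\label{thmDensT}
If $\cW$ is Jordan measurable and star-shaped, then
\[\theta(\widehat{\cT_\cW})=\frac{\vol\bigl(\cW\cup(-\tau^{-1}\cW)\bigr)}{\tau\nu\zeta_K(2)}.\]
If moreover $-\cW\subset\tau\cW$, this equals $\theta(\cT_\cW)/(\tau\zeta_K(2))$.
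\end{thm}

\begin{proof}
All visible points are primitive, and $\tau^2\cT_\cW=\cT_{\tau^{-2}\cW}\subset\cT_\cW$. The window of $\cT_\cW\cup\tau\cT_\cW$ is $\cW\cup(-\tau^{-1}\cW)$. Now apply Lemma \ref{lemRay} and Proposition \ref{propSieve}.
\end{proof}

\begin{rem}
The value $\theta(\cT_\cW)/(\tau\zeta_K(2))$ is stated in \cite[Theorem 4.15]{H} under the weaker condition $-\cW\subset2\tau\cW$, which is not sufficient. An equilateral triangle centred at $0$ satisfies $-\cW\subset2\cW$, but $(-\tau^{-1}\cW)\setminus\cW$ has positive area because $\tau<2$. The application in \cite{H} to slightly translated decagons is unaffected.
\end{rem}

\subsection{$\theta(\widehat{\cP_\epsilon})$ for $|\epsilon|<0.1$}

\begin{thm}
\label{thmDensP}
If $|\epsilon|<0.1$, then
\[\theta(\widehat{\cP_\epsilon})=\frac{(3+\tau)\vol(\cV)-\vol(\cV\cap(\cV+\tau\epsilon))}{3(\tau+2)\zeta_K(2)}.\]
\end{thm}

\begin{proof}
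Let $x\in\cP_\epsilon$. By \eqref{eqnDiscs} and $1.72\cdot\frac\tau4<0.7$, every $y\in R$ with $\kappa(y)\neq0$ and $|y^*|\leq\frac\tau4|x^*|$ belongs to $\cP_\epsilon$. This applies to $y=\tau^2x$, since $\tau^{-2}<\frac\tau4$. If $x$ is not primitive, it has a non-unit divisor $a\in\cO$ with $1<a<\tau$. Then $|a^*|=N(a)/a>4/\tau$, so the same observation gives $x/a\in\cP_\epsilon$, and $x$ is invisible. Hence Lemma \ref{lemRay} can be used.

Since $\kappa(\tau^{-1})=2$, we have
\[\cP_\epsilon\cup\tau\cP_\epsilon=\bigcup_{k=1}^4\Lambda(X_k,\cW_k'),\qquad\cW_k'=\cW_k\cup(-\tau^{-1}\cW_{2k}),\]
with indices modulo $5$. For $k=2,3$, \eqref{eqnDiscs} shows that $\cW_k'=\cW_k$, which has area $\tau^2\vol(\cV)$. For $k=1,4$, the set $\cW_k'$ is the union of the translates of $\pm\cV$ by $\epsilon$ and by $-\epsilon/\tau$, and these vectors differ by $\tau\epsilon$. Therefore
\[\sum_{k=1}^4\vol(\cW_k')=2\bigl((\tau^2+2)\vol(\cV)-\vol(\cV\cap(\cV+\tau\epsilon))\bigr).\]
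No point of $X_k$, $k\neq0$, is divisible by $\sqrt5$. So by Proposition \ref{propSieve} with $q=\sqrt5$, the primitive points of $\Lambda(X_k,\cW_k')$ have density
\[\frac{\vol(\cW_k')}{5\nu}\cdot\frac{25}{24\zeta_K(2)}=\frac{\vol(\cW_k')}{6\sqrt5\,\zeta_K(2)}.\]
Sum over $k$, multiply by $1/\tau$, and use $\tau^2+2=3+\tau$ and $\sqrt5\tau=\tau+2$.
\end{proof}

\section{Minimal gaps}
\label{secGap}

We treat the families together. Let $n=8$ or $5$, fix $q\in\cO\setminus\{0\}$, and let
\begin{equation}
\label{eqnGeneral}
\cP=\{x\in R\mid x^*\in\cU_x\},
\end{equation}
where the sets $\cU_x\subset\C$ are bounded, open, not all empty, and depend only on the class of $x$ modulo $q$. For $\cA$- and $\cT$-sets we take $q=1$, and for $\cP$-sets $q=\sqrt5$.

Call a pair $(x,y)\in R^2$ \textit{admissible} if $\Delta(x,y)>0$ and
\[\Delta(x^*,y^*)=\Delta(w,w')\qquad\text{for some }w\in\cU_x,\ w'\in\cU_y.\]
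Any two points $x,y\in\cP$ with $\Delta(x,y)>0$ form an admissible pair, and such points exist by Proposition \ref{propWeyl}. On admissible pairs $[x,y]^*$ is bounded, by \eqref{eqnArea}, so $[x,y]$ takes only finitely many values in each bounded interval. Hence there is a least area
\[A(\cP)=\min\{\Delta(x,y)\mid(x,y)\text{ admissible}\}>0.\]

We now repeat the construction of Section \ref{secZ2}. The next lemma allows us to control $x^*$ while $x$ slides along its line.

\begin{lem}
\label{lemRectangle}
For each $\ell>0$ there is $L>0$ such that, for all $s,s'\in\R$, some $t\in q\cO$ satisfies $|t-s|<L$ and $|t^*-s'|<\ell$.
\end{lem}

\begin{proof}
The lattice $\{(t,t^*)\mid t\in q\cO\}$ meets every axis-parallel square of some side length $L_0$. It is invariant under $(s,s')\mapsto(\lambda s,-s'/\lambda)$, so it meets every axis-parallel $\lambda^jL_0\times\lambda^{-j}L_0$ rectangle. Take $j$ large.
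\end{proof}

\begin{prop}
\label{propSlide}
Let $(x_0,y_0)$ be admissible and let $0<\eta<\frac13$. There is $c>0$ such that, for all large $T$, at least $cT^2$ pairs $(x,y)\in\cP^2$ satisfy $\Delta(x,y)=\Delta(x_0,y_0)$ and \eqref{eqnThin}.
\end{prop}

\begin{proof}
Put $A'=\Delta(x_0^*,y_0^*)$, which is non-zero by \eqref{eqnArea}. Choose $w\in\cU_{x_0}$ and $w'\in\cU_{y_0}$ with $\Delta(w,w')=A'$. For $v$ near $w'-w$, define $f(v)=A'w/\Delta(w,v)$. Then $\Delta(f(v),v)=A'$ and $f(w'-w)=w$. By continuity there are an open disc $E$ about $w'-w$ and a number $\ell>0$ such that
\begin{equation}
\label{eqnOpen}
f(v)+rv\in\cU_{x_0},\qquad f(v)+(r+1)v\in\cU_{y_0}\qquad\text{for }v\in E,\ -\ell<r<\ell.
\end{equation}
Let $L$ be given by Lemma \ref{lemRectangle}.

Write $y_0-x_0=bp_0$ with $b\in\cO$ and $p_0$ primitive. Consider the vectors $z=bp$ such that
\[p\text{ is primitive},\qquad p\equiv p_0\pmod q,\qquad z^*\in E,\qquad|z|<\frac{\eta T}{L+1}.\]
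No element of $p_0+qR$ is divisible by a prime dividing $q$. So Proposition \ref{propSieve}, applied to $\Lambda(p_0+qR,E/b^*)$, gives at least $cT^2$ such $z$ for large $T$. It suffices to find, for each of them, one suitable pair with $y-x=z$.

We have $[x_0,p_0]-[x_0,p]\in q\cO$, and $[\,\cdot\,,p]$ maps $qR$ onto $q\cO$. Hence there is $\tilde x\in x_0+qR$ with $[\tilde x,p]=[x_0,p_0]$, that is, $[\tilde x,z]=[x_0,y_0]$. For every $t\in q\cO$, the points
\[x=\tilde x+tz,\qquad y=x+z\]
satisfy $x\equiv x_0$ and $y\equiv y_0$ modulo $q$, and $\Delta(x,y)=\Delta(x_0,y_0)$. We impose two conditions on $t$.

First, the line $\tilde x+\R z$ has distance $2\Delta(x_0,y_0)/|z|$ from the origin. This is bounded independently of $z$ and $T$, because $1/|z|\leq|z^*|$ and $z^*\in E$. For large $T$ there is thus $s\in\R$ with $|\tilde x+sz|=(1-\eta)T$. If $|t-s|<L$, then $x$ and $y$ lie within distance $(L+1)|z|<\eta T$ of $\tilde x+sz$, and \eqref{eqnThin} holds.

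Second, \eqref{eqnArea} gives $\Delta(\tilde x^*,z^*)=A'=\Delta(f(z^*),z^*)$. So $f(z^*)=\tilde x^*+s'z^*$ for some $s'\in\R$, and $x^*=f(z^*)+(t^*-s')z^*$. If $|t^*-s'|<\ell$, then $x,y\in\cP$ by \eqref{eqnOpen}.

By Lemma \ref{lemRectangle}, some $t\in q\cO$ meets both conditions.
\end{proof}

With $A=A(\cP)$, condition (a) of Lemma \ref{lemCriterion} holds by definition, and condition (b) holds by Proposition \ref{propSlide}. This proves the following.

\begin{thm}
\label{thmGap}
Let $\cP$ be as in \eqref{eqnGeneral}, and suppose that $\theta(\widehat{\cP})$ exists. Then $\widehat\delta_T\to A(\cP)\theta(\widehat{\cP})$, and this limit equals $m_{\widehat{\cP}}$ whenever $F$ exists.
\end{thm}

It remains to evaluate $A(\cP)$, for which we follow the arithmetic in \cite[Sections 5.1, 5.2]{H}. For a non-empty, bounded, open, star-shaped set $\cW$, put
\begin{equation}
\label{eqnExponent}
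T_\cW=\sup_{w,w'\in\cW}\Delta(w,w'),\qquad m(\cW)=\max\{m\in\Z\mid\lambda^m<T_\cW/\beta'\}.
\end{equation}

\begin{lem}
\label{lemUnit}
The least positive $u\in\cO$ with $\beta'u^*\in\Delta(\cW\times\cW)$ is $\lambda^{-m(\cW)}$.
\end{lem}

\begin{proof}
Since $\Delta$ is antisymmetric and $\cW$ is open and star-shaped, $\Delta(\cW\times\cW)=(-T_\cW,T_\cW)$. So the condition is $|u^*|<T_\cW/\beta'$, and it has a least positive solution $u$ by discreteness. If $u$ were not a unit, it would have an associate $b>1$ with $|b^*|>1$, by Lemma \ref{lemAssociate} (take $b=\sqrt2$ in the exceptional case). Then $u/b$ would be a smaller solution. Hence $u=\lambda^{-m}$ and $|u^*|=\lambda^m$ for some $m$, and minimality gives $m=m(\cW)$.
\end{proof}

\subsection{$m_{\widehat{\cP}}$ for $\cA$-sets and $\cT$-sets}

\begin{thm}
\label{thmGapA}
Let $\cW$ be non-empty, open, Jordan measurable and star-shaped, and let $\cP=\cA_\cW$ or $\cP=\cT_\cW$. Then
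\[m_{\widehat{\cP}}=\lim_{T\to\infty}\widehat\delta_T=\beta\lambda^{-m(\cW)}\theta(\widehat{\cP}).\]
In particular, $m_{\widehat{\cA_\cW}}=\lambda^{-m}\theta(\widehat{\cA_\cW})/(2\sqrt2)$ for the largest integer $m$ with $\lambda^m<2\sqrt2\,T_\cW$.
\end{thm}

\begin{proof}
The density exists by Theorems \ref{thmDensA} and \ref{thmDensT}. Every $u\in\cO$ equals $[1,u\zeta]$, so \eqref{eqnArea} and Lemma \ref{lemUnit} give $A(\cP)=\beta\lambda^{-m(\cW)}$. Now apply Theorem \ref{thmGap}.
\end{proof}

For the Ammann--Beenker octagon, $T_\cW=(2+\sqrt2)/4$, so $2\sqrt2\,T_\cW=\lambda$ and $m=0$. As $\zeta_K(2)=\pi^4/(48\sqrt2)$, the minimal gap is $24/\pi^4$.

\subsection{$m_{\widehat{\cP}}$ for $\cP$-sets}

\begin{thm}
\label{thmGapP}
Let $|\epsilon|<0.1$ and $\cW=\cW_2\cup\cW_3$. Then
\[m_{\widehat{\cP_\epsilon}}=\lim_{T\to\infty}\widehat\delta_T=\frac{\tau^{-m}\sqrt{\tau+2}}4\,\theta(\widehat{\cP_\epsilon})\]
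for the largest integer $m$ with $\tau^m<4\tau T_\cW/\sqrt{\tau+2}$.
\end{thm}

\begin{proof}
The set $\cW$ is open and star-shaped, and $m=m(\cW)$ by \eqref{eqnExponent}. Put $u=\tau^{-m}$. By \eqref{eqnDiscs}, $\cW$ contains all four windows, so Lemma \ref{lemUnit} gives $A(\cP_\epsilon)\geq\beta u$.

The same lemma gives $j,k\in\{2,3\}$ with $\beta'u^*\in\Delta(\cW_j\times\cW_k)$. Choose $x\in\{-\tau,\tau\}$ with $\kappa(x)=j$, and put $y=a+(u/x)\zeta$, where $a\in\Z$ is chosen so that $\kappa(y)=k$. Then $[x,y]=u$ and $(x,y)$ is admissible. Hence $A(\cP_\epsilon)=\beta u$, and Theorems \ref{thmDensP} and \ref{thmGap} complete the proof.
\end{proof}

Finally, we note that the exponent can be given explicitly: $m=2$ for $\epsilon=0$, and $m=3$ for $0<|\epsilon|<0.1$. Indeed, by bilinearity $T_\cW$ is the largest value of $\Delta$ on pairs of the ten vertices $\epsilon+\tau\omega$, $\omega^{10}=1$, of $\cW_2$ and $\cW_3$. For $\epsilon=0$ this value is $\tau^2\beta=\tau^3\beta'$. For $\epsilon\neq0$ we have
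\[\Delta(\epsilon+\tau\omega,\epsilon+\tau\omega\zeta)=\tau^3\beta'+\tau\Delta(\epsilon,\omega(\zeta-1)),\]
and the last term is positive for some $\omega$. Together with \eqref{eqnDiscs}, this gives $\tau^3\beta'<T_\cW\leq\frac12\cdot1.72^2<\tau^4\beta'$. The value $m=3$ agrees with the example computed numerically in \cite[Section 5.2]{H}.

\begin{thebibliography}{99}

\bibitem{BGHJ} M.~Baake, F.~G\"otze, C.~Huck and T.~Jakobi, \textit{Radial spacing distributions from planar point sets}, Acta Cryst.\ A70 (2014), 472--482.

\bibitem{BG} M.~Baake and U.~Grimm, \textit{Aperiodic Order, Vol.~1: A Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem{BCZ} F.~P.~Boca, C.~Cobeli and A.~Zaharescu, \textit{Distribution of lattice points visible from the origin}, Comm.\ Math.\ Phys.\ 213 (2000), 433--470.

\bibitem{dB} N.~G.~de Bruijn, \textit{Algebraic theory of Penrose's non-periodic tilings of the plane I, II}, Indag.\ Math.\ 43 (1981), 39--66.

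\bibitem{GKW} I.~Gringlaz, R.~Kumar and B.~Weiss, \textit{On the error bounds for visible points in some cut-and-project sets}, arXiv:2505.02631.

\bibitem{H} G.~Hammarhjelm, \textit{The density and minimal gap of visible points in some planar quasicrystals}, Discrete Math.\ 345 (2022), 113074; arXiv:1906.01248.

\bibitem{HSY} G.~Hammarhjelm, A.~Str\"ombergsson and S.~Yu, \textit{Asymptotic estimates of large gaps between directions in certain planar quasicrystals}, arXiv:2409.19514.

\bibitem{MS14} J.~Marklof and A.~Str\"ombergsson, \textit{Free path lengths in quasicrystals}, Comm.\ Math.\ Phys.\ 330 (2014), 723--755.

\bibitem{MS15} J.~Marklof and A.~Str\"ombergsson, \textit{Visibility and directions in quasicrystals}, Int.\ Math.\ Res.\ Not.\ (2015), 6588--6617.

\bibitem{Sch} M.~Schlottmann, \textit{Cut-and-project sets in locally compact abelian groups}, in Quasicrystals and Discrete Geometry, Fields Inst.\ Monogr.\ 10, Amer.\ Math.\ Soc., 1998, 247--264.

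\bibitem{Sh} H.~D.~Shamir, \textit{Density and holes of the visible points in certain cut-and-project sets}, arXiv:2611.08257.

\bibitem{Sing} B.~Sing, presentation on the visible Ammann--Beenker points, as cited in \cite{H} and \cite{GKW}.

\end{thebibliography}

\end{document}
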